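# A one-page proof that a Hopf algebra over a Dedekind ring is projective over its finite saturated normal Hopf subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Hai and Hung proved that a projective Hopf algebra $B$ over a Dedekind ring is projective over every finite saturated normal Hopf subalgebra $A$, provided there is a non-zero integral on $B$. We prove this by writing down an $A$-linear section of the multiplication map $B\otimes A\to B$. No integral on $B$ is needed. The only theorem on Hopf algebras that we use is that a finite-dimensional one contains a non-zero integral. The same formula also proves their faithful flatness theorem.

## 1. Results and previous work

Let $R$ be a Dedekind ring, possibly a field, with fraction field $K$. Tensor products are over $R$. We write $\Delta(b)=b_1\otimes b_2$, omitting the summation sign. The antipode $S$ is not assumed bijective.

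A Hopf subalgebra $A$ of an $R$-flat Hopf algebra $B$ is *finite* if it is finitely generated as an $R$-module, and *saturated* if $B/A$ is torsion-free. It is *normal* if
$$S(b_1)\,a\,b_2\in A\quad\text{and}\quad b_1\,a\,S(b_2)\in A\qquad(a\in A,\ b\in B).$$

**Theorem A.** *Let $A$ be a finite saturated normal Hopf subalgebra of an $R$-projective Hopf algebra $B$. Then $B$ is projective as a right and as a left $A$-module.*

**Theorem B.** *Let $A$ be a finite saturated normal Hopf subalgebra of an $R$-flat Hopf algebra $B$. Then $B$ is faithfully flat as a right and as a left $A$-module.*

### Previous work

Over a field, Schneider [Sch] proved that a Hopf algebra is free over each finite-dimensional normal Hopf subalgebra. Without normality even flatness can fail, as Skryabin [Sk] showed.

The main theorem of Duong, Hai and Hung [DHH, Theorem 5.7] is the right-module statement of Theorem A under the extra hypothesis that there is a non-zero left integral $B\to R$. Their proof has four stages:

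1. They deduce Theorem B from Schneider's theorem and a fibrewise flatness criterion [DHH, Theorem 3.5].
2. They extend Takeuchi's two equivalences for relative Hopf modules to the base $R$.
3. They develop the theory of integrals on $B$ and on its quotient Hopf algebra $C=B\otimes_AR$, using rational modules and results of Pareigis, Radford and Schauenburg–Schneider. This shows that $S$ is bijective and that $C$ is a projective $C$-comodule.
4. They transport this projectivity through the equivalences.

A second route can be assembled from later work. Barthel, Benson, Iyengar, Krause and Pevtsova [BBIKP, Proposition 3.5] show that an $R$-projective module over a Frobenius $R$-algebra is projective if all its fibres are. Combined with Schneider's theorem, this gives Theorem A with no integral on $B$. That route takes the whole field case as input, and the fibre criterion rests on the Benson–Goodearl theorem on periodic flat modules [BG].

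### What is new

The contribution is the proof. It treats fields and Dedekind rings together, so it does not use Schneider's theorem. It also uses no Nichols–Zoeller theorem, fibre criterion, Frobenius structure, quotient Hopf algebra or category of comodules. Its only inputs are the following textbook facts.

* **(D)** Over $R$, flat is the same as torsion-free. Finitely generated torsion-free modules are projective, and so are submodules of projective modules. Non-zero ideals are invertible. See [CE, Chapters I and VII].
* **(LS)** A finite-dimensional Hopf algebra $H$ over a field contains an element $t\neq0$ with $ht=\varepsilon(h)t$ for all $h\in H$. See [LS].

The key point is identity (1) below. It produces an averaging operator from two arbitrary $R$-linear projections, and these projections exist by (D). To my knowledge this argument has not appeared before.

The averaging itself is classical. It goes back to Higman [Hi] and to the Maschke theorem of Larson and Sweedler [LS], and identity (2) is standard. Related projectivity criteria for module coalgebras over a field are due to Doi [Do] and Ng [Ng]. The map $\theta$ below is modelled on the projection onto coinvariants in the fundamental theorem of Hopf modules [LS].

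## 2. Proof of Theorem A

Reversing both the multiplication and the comultiplication of $B$ gives a Hopf algebra with the same antipode, and preserves all the hypotheses. So in both theorems it suffices to treat right modules.

Put
$$V=\{v\in B:\ av=\varepsilon(a)v\ \text{ for all }a\in A\}.$$
Then **$V$ is a left ideal of $B$**. Indeed, for $a\in A$, $b\in B$ and $v\in V$, normality gives
$$a\,b\,v=b_1\bigl(S(b_2)\,a\,b_3\bigr)v=b_1\,\varepsilon\bigl(S(b_2)\,a\,b_3\bigr)\,v=\varepsilon(a)\,bv.$$
This is the only use of normality.

### Step 1. Three choices

**(a)** *There is an $R$-linear projection $p:B\to V$.*

Let $a^1,\dots,a^m$ span $A$ over $R$. Then $V$ is the kernel of the map $B\to B^m$, $b\mapsto\bigl(a^jb-\varepsilon(a^j)b\bigr)_j$. So $B/V$ embeds in $B^m$, and it is projective by (D).

**(b)** *There is an $R$-linear projection $q:B\to A$.*

Choose a free module $F=B\oplus B'$. Then $A$ lies in the span $F_0$ of finitely many basis vectors. The module $F_0/A\subset (B/A)\oplus B'$ is finitely generated and torsion-free, hence projective. So $A$ is a direct summand of $F_0$, and therefore of $F$. Restrict a projection $F\to A$ to $B$.

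**(c)** *There are $t^1,\dots,t^n\in A\cap V$ and $R$-linear maps $\lambda_1,\dots,\lambda_n:A\to R$ with $\sum_i\lambda_i(t^i)=1$.*

Apply (LS) to $K\otimes A$ and clear denominators to get $0\ne t\in A\cap V$. Consider the ideal $\mathfrak a=\{\lambda(t):\lambda\in\operatorname{Hom}_R(A,R)\}$. Since $A$ is finitely generated projective, a dual basis shows that $t\in\mathfrak aA$. In particular $\mathfrak a\neq0$. Write $1=\sum_ic_i\lambda_i(t)$ with $c_i\in\mathfrak a^{-1}$, and put $t^i=c_it\in A\cap V$.

### Step 2. Two identities

Define an $R$-linear map $\theta:B\to B$ by
$$\theta(b)=S(b_1)\,p(b_2).$$
For $t\in A\cap V$ and $b\in B$ we have
$$\theta(bt)=S(t_1)\,S(b_1)\,p(b_2t_2)=S(b_1)\,p(b_2t)=S(b_1)\,b_2t=\varepsilon(b)\,t.\tag{1}$$
For the second equality, note that $S(b_1)p(b_2t_2)$ lies in the left ideal $V$, on which $S(t_1)\in A$ acts as $\varepsilon(t_1)$. The third equality holds because $b_2t\in V$.

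For $t\in A\cap V$ and $a\in A$ we also have
$$at_1\otimes S(t_2)=a_1t_1\otimes S(t_2)S(a_2)a_3=(a_1t)_1\otimes S\bigl((a_1t)_2\bigr)a_2=t_1\otimes S(t_2)\,a.\tag{2}$$

### Step 3. The section

Put $g_i=\lambda_i\circ q\circ\theta:B\to R$. By (1) and (c),
$$\sum_i g_i(bt^i)=\varepsilon(b)\qquad(b\in B).\tag{3}$$
Put $\varphi_i(b)=g_i(b_1)\,b_2$, and define
$$s:B\to B\otimes A,\qquad s(b)=\sum_i\varphi_i(b\,t^i_1)\otimes S(t^i_2).\tag{4}$$
Let $A$ act on $B\otimes A$ by right multiplication in the second factor. By (2), $s(ba)=s(b)a$ for all $a\in A$. If $\mu:B\otimes A\to B$ is the multiplication map, then (3) gives
$$\mu s(b)=\sum_i g_i(b_1t^i_1)\,b_2\,t^i_2\,S(t^i_3)=\sum_i g_i(b_1t^i)\,b_2=\varepsilon(b_1)\,b_2=b.$$
So the right $A$-module $B$ is a direct summand of $B\otimes A$. The latter is $A$-projective because $B$ is $R$-projective. This proves Theorem A. $\qquad\blacksquare$

**Example.** Let $B=R[G]$ and $A=R[N]$, where $N$ is a finite normal subgroup of a group $G$. Let $T$ be a set of coset representatives. Take $t=\sum_{h\in N}h$, and let $\lambda$ be the coefficient of $1$. Define $p(x)=xt$ for $x\in T$, and $p(x)=0$ for $x\in G\setminus T$. Then $g$ is the indicator function of $T$, and (4) is the familiar splitting $xh\mapsto x\otimes h$ for $x\in T$, $h\in N$. In general, $p$ plays the role of a choice of coset representatives.

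## 3. Proof of Theorem B

This section is not needed for Theorem A. When $B$ is only flat, we choose $p$ and $q$ over $K$, in such a way that no denominators appear on a prescribed finite set.

We regard each torsion-free $R$-module $W$ as a submodule of $W_K=K\otimes W$. Choice (c) did not use the projectivity of $B$, so fix $t^i$ and $\lambda_i$ over $R$ as there. The Hopf subalgebra $A_K\subset B_K$ is normal, and the left ideal attached to it in Section 2 is $V_K$. Hence, for any $K$-linear projections $p:B_K\to V_K$ and $q:B_K\to A_K$, Steps 2 and 3 give a right $A$-linear section
$$s:B_K\to(B\otimes A)_K$$
of the multiplication map.

**Claim.** *For each finite set $X\subset B$, one can choose $p$ and $q$ so that $s(X)\subset B\otimes A$.*

*Proof.* Let $W\subset B$ be a submodule with $B/W$ torsion-free, and let $Y\subset B$ be finite. Then $(W+RY)/W$ is projective by (D), so there is a projection $W+RY\to W$. It extends to a $K$-linear projection $B_K\to W_K$, which maps $Y$ into $W$. This applies to $W=A$. It also applies to $W=V$, since $B/V$ embeds in $B^m$ as in (a).

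For each $b\in X$ and each $i$, write
$$b_1t^i_1\otimes b_2t^i_2\otimes b_3t^i_3\otimes S(t^i_4)$$
as a finite sum of tensors $x\otimes y\otimes z\otimes a$ with $x,y,z\in B$ and $a\in A$. By (4), $s(b)$ is the sum of the corresponding terms
$$\lambda_i\bigl(q(S(x)\,p(y))\bigr)\;z\otimes a.$$
First choose $p$ mapping the finitely many elements $y$ into $V$. Then choose $q$ mapping the finitely many elements $S(x)p(y)\in B$ into $A$. Every term now lies in $B\otimes A$. $\square$

Put $M=B/A$, which is $R$-flat. Since $A$ is a subcoalgebra, $\varphi_i(A_K)\subset A_K$, and so $s(A_K)\subset(A\otimes A)_K$. Thus $s$ induces an $A$-linear section $M_K\to(M\otimes A)_K$ of the action map.

Let $N\subset M$ be a finitely generated $A$-submodule, and apply the Claim to lifts of its generators. The induced section then maps $N$ into $M\otimes A$. So the inclusion $N\to M$ factors through the flat $A$-module $M\otimes A$. Therefore, for every left $A$-module $L$, the map
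$$\operatorname{Tor}_1^A(N,L)\to\operatorname{Tor}_1^A(M,L)$$
is zero. Since $M$ is the directed union of such $N$, and Tor commutes with directed colimits, $\operatorname{Tor}_1^A(M,L)=0$. So $M$ is $A$-flat.

The exact sequence $0\to A\to B\to M\to0$ now shows that $B$ is $A$-flat and that $L\to B\otimes_AL$ is injective for every $L$. Hence $B$ is faithfully flat over $A$. $\qquad\blacksquare$
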